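\documentclass[aps,prc,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\gevsq}{~\mathrm{GeV}^2}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\sth}{s_\text{th}}

\begin{document}

\title{Causal hybrid model of proton structure functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model of the proton inelastic structure functions $F_T$ and $F_L$ that covers the resonance region, the real photon limit and deep inelastic scattering (DIS), and obeys microcausality, positivity, current conservation and the pion threshold condition exactly.
Its input is that of the hybrid model of Kulagin and Barinov.
We show that their model violates causality and has a hadronic tensor that diverges at $Q^2=0$.
We replace its background by squares of effective amplitudes, which are given by an explicit integral and are analytic in the cut $Q^2$ plane.
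The new model is non-negative for every matching scale, has $F_L=O(Q^4)$, and gives finite generalized polarizabilities with finite slopes.
It retains the photoproduction cross section exactly and the fitted electroproduction cross sections to any chosen accuracy, at a rate that is optimal up to a logarithm.
Where the DIS input is locally analytic, the background reproduces it to any prescribed order in $1/Q^2$.
All results are derived analytically, and no new fit is performed.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Dispersive calculations of polarizabilities, two-photon exchange and electromagnetic mass shifts require the structure functions (SFs) at all values of the invariant mass $W$ and the momentum transfer $Q$.
The hybrid model of Kulagin and Barinov (KB)~\cite{KB} provides them for the proton.
It adds five Breit-Wigner resonances to a background, which follows a global QCD fit above a scale $Q_0$ and an extrapolation formula below it.
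The model describes 18298 cross-section points with $\chi^2=27785.77$ and improves on the fit of Christy and Bosted~\cite{CB} for most data sets.

The applications just mentioned rest on general principles that this model does not respect.
KB found that their best value, $Q_0^2=1\gevsq$, gives a negative $F_L$, and they adopted $2\gevsq$ instead.
We show below that the model also violates microcausality and that its longitudinal polarizability is infinite.
Other parametrizations have related difficulties.
In a study of the longitudinal sum rule, Biloshytskyi \emph{et al.}~\cite{BT} obtained a stable limit of $\sigma_L/Q^2$ only from a model restricted to single-pion production (for recent work on this sum rule see Ref.~\cite{CDG}).
The recent coupled-channel description of CLAS12 data~\cite{AO} is fitted for $2.55\le Q^2\le10.4\gevsq$ and $W\le2.5$~GeV, and its exponential $Q^2$ factors do not extend to the Bjorken limit.

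The consequences of causality are expressed by the representations of Jost, Lehmann and Dyson~\cite{JLD} and of Deser, Gilbert and Sudarshan~\cite{DGS}.
Analyticity in the photon mass was studied by Suri~\cite{Suri}.
The work closest to ours in purpose is that of Solovtsov and Shirkov~\cite{SS}, who used the Jost-Lehmann representation to reconcile DIS moments and target mass effects with the spectral condition.
Dispersion relations in $Q^2$ underlie vector-dominance models~\cite{BK}, and sums of resonances with form factors underlie the models of Refs.~\cite{DKS,Fiore}.
To our knowledge, no quantitative model of both SFs over the whole kinematic plane has been shown to be causal and positive.

In this paper we construct such a model.
It is defined by Eqs.~(\ref{eq:full})--(\ref{eq:Phi}) and has the following properties.
\begin{enumerate}
\item[(i)] It is causal and non-negative and vanishes below the pion threshold, for every $Q_0$.
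\item[(ii)] It has the KB photoproduction cross section, and its hadronic tensor and generalized polarizabilities are analytic at $Q^2=0$.
\item[(iii)] It reproduces the KB fit as closely as desired, with the explicit error bound of \eq{eq:err1}.
\item[(iv)] Its background reproduces a locally analytic DIS input, including target mass and higher-twist terms, to any prescribed power of $1/Q^2$.
\end{enumerate}
The improvement thus consists in satisfying exact constraints without losing agreement with data.
We do not report a new value of $\chi^2$.

Section~\ref{sec:frame} gives a sufficient and a necessary condition for causality and applies the latter to the KB model.
In Sec.~\ref{sec:model} we define the new model and derive (i) and (ii).
Properties (iii) and (iv) are derived in Sec.~\ref{sec:fit}.
Optimality, other inputs and limitations are discussed in Sec.~\ref{sec:discus}, and Sec.~\ref{sec:sum} is a summary.

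\section{\label{sec:frame}Framework}

Let $p$ and $q$ be the proton and photon momenta and $M$ the proton mass.
We write $t=Q^2=-q^2$, $\nu=p\cdot q/M$, $x=t/(2M\nu)$, and
\begin{equation}
s=W^2=M^2+2M\nu-t,\qquad u=M^2-2M\nu-t,\qquad \sth=(M+m_\pi)^2 .
\end{equation}
The spin-averaged hadronic tensor can be expanded in conserved tensors that are polynomial in $q$~\cite{GLR},
\begin{equation}\label{eq:W}
W_{\mu\nu}=(q_\mu q_\nu-g_{\mu\nu}q^2)V_1
+\frac{(p_\mu q_\nu+p_\nu q_\mu)\,p\cdot q-g_{\mu\nu}(p\cdot q)^2-p_\mu p_\nu q^2}{M^2}\,V_2 .
\end{equation}
Then $F_1=\nu^2V_2-tV_1$ and $F_2=2x\nu^2V_2$.
As in Ref.~\cite{KB}, we use $F_T=2xF_1$ and $F_L=(1+t/\nu^2)F_2-F_T$.
In terms of the reduced functions $U_T=F_T/(2x)$ and $U_L=F_L/(2xt)$ we have
\begin{equation}\label{eq:V}
V_1=\frac{\nu^2U_L-U_T}{\nu^2+t},\qquad V_2=\frac{U_T+tU_L}{\nu^2+t},
\end{equation}
where the denominator factorizes as
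\begin{equation}\label{eq:q2}
4M^2(\nu^2+t)=[t+(W-M)^2]\,[t+(W+M)^2].
\end{equation}
The two tensors in \eq{eq:W} remain independent at $t=0$, and $U_L=V_1+V_2$.
A finite $W_{\mu\nu}$ therefore requires $F_L=O(t^2)$ at fixed $s$, which is stronger than $F_L/F_T\to0$.

\subsection{\label{sec:caus}Causality}

The hadronic tensor is the restriction to $t>0$, $\nu>0$ of the Fourier transform of a current commutator.
We call inelastic SFs \emph{causal} if $V_1$ and $V_2$ extend to real, rotation-invariant tempered distributions $\widetilde V_a(q)$ with three properties.
They are odd in $q$.
They are supported in $\{s\ge\sth,\,\nu>0\}\cup\{u\ge\sth,\,\nu<0\}$.
Their Fourier transforms vanish at spacelike separations.
The polynomials in \eq{eq:W} act as derivatives in coordinate space, so the full tensor then vanishes outside the light cone as well.

We first give a sufficient condition.
Let $\mathcal D$ be the $t$ plane cut along $(-\infty,-m_\pi^2]$, and let $d(t)$ be the distance to the cut.
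\emph{The SFs are causal if $U_T$ and $U_L$ vanish for $s<\sth$, are continuous for $s\ge\sth$ and analytic in $t\in\mathcal D$, and satisfy}
\begin{equation}\label{eq:suff}
|U_i(s,t)|\le C s^j(1+|t|)^j\,[1+d(t)^{-j}]
\end{equation}
\emph{for some $C$ and $j$.}
Here and below $C$ denotes a constant whose value may change from line to line.

To see this, note that by Eqs.~(\ref{eq:V}) and (\ref{eq:q2}) the functions $V_a$ have the same properties with a larger $j$.
For a sufficiently large integer $J$, define
\begin{equation}\label{eq:T}
T_a(q)=\int_{\sth}^\infty\ud s'\,V_a(s',-q^2)
\left[\frac{(s/s')^J}{s'-s}+\frac{(u/s')^J}{s'-u}\right].
\end{equation}
If a complex four-vector $l$ has a timelike imaginary part $\eta$, then
\begin{equation}\label{eq:tube}
|l^2-m^2|\ge\eta^2\qquad\text{for all } m^2\ge0 .
\end{equation}
Indeed, in the rest frame of $\eta$ one has $l^2-m^2=(l_0-E)(l_0+E)$ with real $E$, and each factor has imaginary part $\eta_0$.
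We apply \eq{eq:tube} to $l=q$ and $l=p\pm q$.
It follows that $T_a$ is analytic when $\eta=\mathrm{Im}\,q$ lies in the forward or backward cone, and is bounded there by a polynomial in $|q|$ and $1/\eta^2$.
By the Fourier-Laplace theorem~\cite{Vlad}, such a function has tempered boundary values $T_a^\text{ret}$ and $T_a^\text{adv}$ whose Fourier transforms are supported in the two halves of the closed light cone.
Hence the Fourier transform of $\widetilde V_a=(T_a^\text{ret}-T_a^\text{adv})/(2\pi i)$ vanishes at spacelike separations.
This distribution is real and odd because $T_a(q^*)=T_a(q)^*$ and $T_a(-q)=T_a(q)$.

For real $t>-m_\pi^2$ only the denominators in \eq{eq:T} produce a discontinuity.
In this region $s\ge\sth$ implies $\nu>0$ and $u\ge\sth$ implies $\nu<0$, so that $\widetilde V_a=V_a(s,t)-V_a(u,t)$.
For real $q$ with $t\le-m_\pi^2$ one has $|\nu|\ge m_\pi$ and thus $M^2+2M|\nu|-t\ge\sth$.
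The support condition then holds automatically, which completes the derivation.

For a necessary condition we use the standard assumptions of dispersive analyses~\cite{GLR}.
These are that the Compton amplitude associated with $V_2$ obeys a fixed-$t$ dispersion relation with finitely many subtractions, and that the elastic form factors are analytic at $t>0$.
The commutator vanishes for $2M|\nu|<t$.
If it is causal, the edge-of-the-wedge theorem~\cite{Vlad} makes the amplitude analytic in $(\nu,t)$ in this region.
Expanding the dispersion relation in $\nu$ and removing the elastic term, we find that the moments
\begin{equation}\label{eq:mom}
\mu_j(t)=\int_{\nu_\text{th}}^\infty\frac{\ud\nu}{\nu^{2j+1}}\,V_2
\end{equation}
must be real analytic at all $t>0$ for every sufficiently large $j$.
Here $\nu_\text{th}$ corresponds to $s=\sth$.

\subsection{\label{sec:dis}Deep inelastic input and piecewise matching}

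Let $t_0=Q_0^2$, and let $F_i^\text{DIS}(s,t)$, $i=T,L$, be the SFs of a QCD fit with target mass and higher-twist corrections.
For $s\ge\sth$ and $t\ge t_0$ we assume that they are continuous together with two $t$ derivatives, and that
\begin{equation}\label{eq:input}
|F_i^\text{DIS}|\le Cx^{-\lambda}\ln^r(2+t/t_0),\qquad
|\partial_tF_i^\text{DIS}(s,t_0)|\le Cs^\lambda
\end{equation}
for some $r\ge0$ and $0.1\le\lambda<1$.
These bounds allow for the rise at small $x$ and for logarithmic scaling violation.

The KB background is $B_i(s)G_i(s,t)$.
The factors $B_i=1-\exp[-b_1(s-\sth)^{b_2}]$ have positive parameters that depend on $i$.
For $t\ge t_0$ one has $G_i=F_i^\text{DIS}$, and for $t<t_0$
\begin{equation}\label{eq:ext}
G_T=f_0t+\Big(\frac t{t_0}\Big)^{m_T}\Big(g_T+h_T\ln\frac{t_0}t\Big),\qquad
G_L=\Big(\frac t{t_0}\Big)^{m_L}\Big(g_L+h_L\ln\frac{t_0}t\Big).
\end{equation}
Here $m_T=1.6302$, $m_L=1.1$, and $4\pi^2\alpha f_0(s)>0$ is the Regge fit to the photoproduction cross section, which grows as $s^{0.0933}$.
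The functions $g_i(s)$ and $h_i(s)$ make $G_i$ and $\partial_tG_i$ continuous at $t_0$ and are $O(s^\lambda)$.
In particular, $g_L=F_L^\text{DIS}$ and $h_L=m_LF_L^\text{DIS}-t_0\partial_tF_L^\text{DIS}$, both taken at $t_0$.

This construction has three defects.
First, $G_L$ becomes negative at small $t$ whenever $h_L<0$, which is the effect observed in Ref.~\cite{KB}.
Second, $U_L$ diverges at least as fast as $t^{-0.9}$ wherever $g_L\ne0$, and so does $W_{\mu\nu}$.

Third, the model is not causal.
Let $G_i^\text{Ext}$ denote \eq{eq:ext} used at all $t>0$.
Its moments (\ref{eq:mom}), written as integrals over $s$, are analytic at $t>0$.
The same is true of the resonance moments.
If the model were causal, the moments of $G_i$ and $G_i^\text{Ext}$, which agree for $t<t_0$, would agree for all $t$.
At fixed $t$ they are power moments in the bounded variable $1/\nu^2$, so by the Weierstrass theorem they determine the integrand.
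We would then have
\begin{equation}
B_TF_T^\text{DIS}+B_LF_L^\text{DIS}=B_TG_T^\text{Ext}+B_LG_L^\text{Ext}\qquad(t>t_0).
\end{equation}
Divide by $t$ and let $t\to\infty$ at fixed $s>\sth$.
The left side tends to zero by \eq{eq:input}.
The right side is $B_Tf_0>0$ plus a combination of the growing functions $t^{m_i-1}$ and $t^{m_i-1}\ln t$, and cannot tend to zero.
This contradiction holds for every $t_0$ and all $m_i>1$, so a refit cannot remove it.

\section{\label{sec:model}Description of the model}

We keep the division into resonances and background, but describe both by squared amplitudes.
The SFs vanish for $s<\sth$, and for $s\ge\sth$
\begin{equation}\label{eq:full}
F_T=2x\,U_T^\text{Res}+t\,B_T(s)\,\Phi_T(s,t)^2,\qquad
F_L=2xt\,U_L^\text{Res}+t^2B_L(s)\,\Phi_L(s,t)^2 .
\end{equation}
Equivalently, $U_i=U_i^\text{Res}+M\nu B_i\Phi_i^2$.

\subsection{Resonance contributions}

In our notation the resonance terms of Ref.~\cite{KB} read
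\begin{equation}\label{eq:res}
U_T^\text{Res}=\sum_R\rho_RA_R^2,\qquad
U_L^\text{Res}=\frac{2s}{M^2(\nu^2+t)}\sum_R\rho_RS_R^2,\qquad
\rho_R(s)=\frac{M}{2\pi^2\alpha}\frac{M_R^2\Gamma_RK_Rf_R^\gamma}{(s-M_R^2)^2+M_R^2\Gamma_R^2}.
\end{equation}
We take the masses $M_R$, running widths $\Gamma_R(s)$, photon momenta $K_R$ and off-shell factors $f_R^\gamma(s)$ from that paper.
The functions $\rho_R$ are continuous and non-negative, vanish at $\sth$, and fall as $s^{-3/2}$.
For the helicity amplitudes we use
\begin{equation}\label{eq:amp}
A_R=\frac{a_1+a_2t}{(1+a_3t)^{a_4}},\qquad
S_R=\frac{c_1+c_2t}{(1+c_3t/n)^n},\qquad n\ge3,
\end{equation}
with the published values of $a_k$ and $c_k$.
The only change is in $S_R$, where KB have the factor $e^{-c_3t}$, which is not polynomially bounded in $\mathcal D$.
For $t\ge0$ the ratio of the new factor to the old one lies between $1$ and $\exp(c_3^2t^2/2n)$.

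Since $a_3<1.7$~GeV$^{-2}$ and $c_3<1.5$~GeV$^{-2}$, the singularities of \eq{eq:amp} lie on the cut.
So do the zeros of \eq{eq:q2}.
The resonance terms therefore satisfy \eq{eq:suff}.

\subsection{\label{sec:bg}Background contributions}

We measure the momentum transfer by
\begin{equation}\label{eq:y}
y(t)=2\ln\frac{1+\sqrt{1+t/(4m_\pi^2)}}2 .
\end{equation}
This variable vanishes at $t=0$ and equals $\ln t+O(1)$ at large $t$.
It is analytic in $\mathcal D$, where
\begin{equation}\label{eq:strip}
|\mathrm{Im}\,y|<\pi,\qquad -2<\mathrm{Re}\,y\le\ln[1+|t|/(4m_\pi^2)].
\end{equation}

We choose a scale $0<t_1\le t_0$, below which $F_L$ turns over to the $t^2$ law, and define input amplitudes for $y=y(t)\ge0$ by
\begin{equation}\label{eq:seed}
\varphi_T(s,y)=\sqrt{[G_T(s,t)]_+/t},\qquad
\varphi_L(s,y)=\sqrt{[G_L(s,\tau)]_+}\big/\tau,\qquad \tau=\max(t,t_1).
\end{equation}
Here $[G]_+=\max(G,0)$ and $\varphi_T(s,0)=\sqrt{f_0}$.
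For $y<0$ we set $\varphi_i(s,y)=\varphi_i(s,0)$.
These functions are continuous, and \eq{eq:input} gives
\begin{equation}\label{eq:seedbound}
\varphi_i^2\le C\Big(1+\frac s{t+t_0}\Big)^\lambda\,\frac{\ln^r(2+t/t_0)}{(t+t_0)^{e_i}},\qquad e_T=1,\quad e_L=2 .
\end{equation}
In particular, $\varphi_i\le Cs^{\lambda/2}$ for all $y$.

The input amplitudes are made analytic by the transformation
\begin{equation}\label{eq:hat}
\hat\varphi_i(s,y)=\int_{-\infty}^\infty\ud y'\,k_{\Lambda(y)}(y-y')\,\varphi_i(s,y'),\qquad
k_\Lambda(v)=\frac{\sin\Lambda v}{\pi v}\,e^{-\Lambda v^2/2},
\end{equation}
with a running resolution
\begin{equation}\label{eq:Lam}
\Lambda(y)=\Lambda_0+\kappa(y+2),\qquad\Lambda_0\ge4,\quad\kappa\ge0 .
\end{equation}
The amplitudes in \eq{eq:full} are then
\begin{equation}\label{eq:Phi}
\Phi_i(s,t)=\hat\varphi_i(s,y)+\big[\varphi_i(s,0)-\hat\varphi_i(s,0)\big]\,e^{-\Lambda_0y^2/2},\qquad y=y(t).
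\end{equation}
The second term fixes the value at the photon point.

The sinc-Gaussian kernel, and the contour estimate used for it in Sec.~\ref{sec:fit}, come from sampling theory~\cite{Qian}.
Analytic approximation with an error that decreases at infinity goes back to Carleman~\cite{Carleman}.
Three choices adapt these tools to SFs.
The transformation acts at fixed $s$, so it preserves the threshold.
It acts on amplitudes, so the oscillations of the kernel cannot spoil positivity.
Its resolution grows linearly with $y$, which gives power accuracy on the real axis and only power growth off it.

The $\Phi_i$ are real for $t\ge0$, and hence $F_T\ge0$ and $F_L\ge0$.
To verify \eq{eq:suff}, write $y-y'=v+i\theta$ and $\Lambda=\Lambda_1+i\kappa\theta$, where $|\theta|<\pi$ and $\Lambda_1\ge4$ by \eq{eq:strip}.
We have
\[
\mathrm{Im}[\Lambda(v+i\theta)]=\Lambda_1\theta+\kappa\theta v,\qquad
\mathrm{Re}[\Lambda(v+i\theta)^2]=\Lambda_1(v^2-\theta^2)-2\kappa\theta^2v .
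\]
With $|\sin z/z|\le e^{|\mathrm{Im}\,z|}$ this gives
\begin{equation}
|k_\Lambda(v+i\theta)|\le\frac{|\Lambda|}\pi
\exp\Big[\Big(\pi+\frac{\pi^2}2\Big)\Lambda_1+\kappa(\pi+\pi^2)|v|-2v^2\Big].
\end{equation}
The integral (\ref{eq:hat}) therefore converges locally uniformly and is analytic in $t\in\mathcal D$.
For real $y$ define
\begin{equation}\label{eq:N}
N_i(s,y)=\sup_v\,e^{-v^2}\varphi_i(s,y+v)\le Cs^{\lambda/2}.
\end{equation}
Using \eq{eq:strip} and $\pi+\pi^2/2<9$, we obtain
\begin{equation}\label{eq:growth}
|\hat\varphi_i(s,y)|\le C\,e^{9\Lambda_0}\,N_i(s,\mathrm{Re}\,y)\,(1+|t|)^{9\kappa},
\end{equation}
with $C$ independent of $\Lambda_0$.
The Gaussian in \eq{eq:Phi} is bounded in the strip by $e^{\pi^2\Lambda_0/2}$, and $M\nu$ is a polynomial in $s$ and $t$.
Thus $M\nu B_i\Phi_i^2$ satisfies \eq{eq:suff}, which establishes property (i).
Note that no analyticity of the DIS input has been used.

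\subsection{\label{sec:photo}Real photon limit}

By \eq{eq:Phi}, $\Phi_T(s,0)^2=f_0(s)$, and the transverse resonance terms are unchanged.
The cross section $\sigma_\gamma=4\pi^2\alpha\lim_{t\to0}F_T/t$ is therefore that of Ref.~\cite{KB}.
The point $t=0$ lies inside $\mathcal D$, so $V_1$ and $V_2$ are analytic there and $F_L=O(t^2)$.

The generalized Baldin sum and the longitudinal polarizability~\cite{AHLP} are
\begin{equation}\label{eq:pol}
(\alpha_E+\beta_M)(t)=\frac{2\alpha}M\int_{\nu_\text{th}}^\infty\frac{\ud\nu}{\nu^3}\,U_T,\qquad
\alpha_L(t)=\frac{2\alpha}M\int_{\nu_\text{th}}^\infty\frac{\ud\nu}{\nu^3}\,U_L .
\end{equation}
Write them as integrals over $s$.
On compact subsets of $|t|<m_\pi^2$ the variable $\nu$ does not vanish, and the integrands are uniformly $O(s^{\lambda-2})$ by \eq{eq:growth}.
Since $\lambda<1$, both functions are analytic in this disk, which completes property (ii).
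In the KB model with $g_L>0$, by contrast, $\alpha_L(t)$ diverges at least as fast as $t^{-0.9}$.

\section{\label{sec:fit}Accuracy and fit}

We now bound $\hat\varphi-\varphi$ at real $y$.
We drop the labels $i$ and $s$ and write $\Lambda=\Lambda(y)$, which is constant in the integration.

A power law shows the typical size of the error.
Insert $\sin(\Lambda v)/(\pi v)=\int_{-\Lambda}^\Lambda e^{i\omega v}\ud\omega/2\pi$ in \eq{eq:hat}.
For $\varphi=e^{-\gamma y}$ this gives
\begin{equation}\label{eq:power}
\frac{\hat\varphi}\varphi=\int_{-\Lambda}^\Lambda\frac{\ud\omega}{\sqrt{2\pi\Lambda}}\,e^{-(\omega+i\gamma)^2/2\Lambda},\qquad
\Big|\frac{\hat\varphi}\varphi-1\Big|\le e^{\gamma^2/2\Lambda}\,\mathrm{erfc}\sqrt{\Lambda/2}.
\end{equation}
At $\Lambda=10$ the error is below $0.2\%$ for $|\gamma|\le2$, that is, for cross sections falling as fast as $Q^{-8}$.
The case $\gamma=0$ shows that $I=\int k_\Lambda\,\ud v$ satisfies $0<1-I\le e^{-\Lambda/2}$.

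For a general continuous input we introduce a weighted second difference,
\begin{equation}
\Omega(y)=\sup_v\ \sup_{0<h\le1/\Lambda}e^{-\Lambda v^2/4}\,
\big|\varphi(y+v+h)-2\varphi(y+v)+\varphi(y+v-h)\big| .
\end{equation}
The error then obeys
\begin{equation}\label{eq:err1}
|\hat\varphi(y)-\varphi(y)|\le\ell\,\Omega(y)+e^{-\Lambda/2}\varphi(y),\qquad\ell=2+\ln(1+4\Lambda).
\end{equation}

To derive this bound, let $\psi$ be the convolution of $\varphi$ with the triangle $\Lambda[1-\Lambda|h|]_+$.
The function $\psi-\varphi$ is an integral of second differences with total weight $1/2$, and $\psi''$ is $\Lambda^2$ times the second difference with step $1/\Lambda$.
Hence
\begin{equation}\label{eq:psi}
|(\psi-\varphi)(y+v)|\le\tfrac12\Omega\,e^{\Lambda v^2/4},\qquad
|\psi''(y+v)|\le\Lambda^2\Omega\,e^{\Lambda v^2/4}.
\end{equation}
Since the kernel is even, Taylor's formula gives
\begin{equation}
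\hat\psi(y)-I\psi(y)=\int\ud v\,P(v)\,\psi''(y+v),\qquad
P(v)=\frac1\pi\,\mathrm{Im}\int_{|v|}^\infty\ud w\,\frac{w-|v|}w\,e^{i\Lambda w-\Lambda w^2/2}.
\end{equation}
We rotate the contour to $w=|v|+\xi e^{i\pi/4}$, $\xi\ge0$.
On this ray $|w|\ge\max(|v|,\xi)$, $\mathrm{Re}\,w^2\ge v^2$ and $|e^{i\Lambda w}|=e^{-\Lambda\xi/\sqrt2}$.
This gives the first of the two bounds
\[
|P(v)|\le\frac{e^{-\Lambda v^2/2}}\pi\min\Big(\frac{\sqrt2}\Lambda,\frac2{\Lambda^2|v|}\Big),\qquad
|k_\Lambda(v)|\le\frac{e^{-\Lambda v^2/2}}\pi\min\Big(\Lambda,\frac1{|v|}\Big),
\]
and the second is immediate.
Splitting each integral where the two entries of the minimum are equal, and using $\int_z^\infty e^{-w}\ud w/w\le\ln(1+1/z)$, we find
\begin{equation}\label{eq:norms}
\int\ud v\,|P|\,e^{\Lambda v^2/4}\le\frac{2\ell}{\pi\Lambda^2},\qquad
\int\ud v\,|k_\Lambda|\,e^{\Lambda v^2/4}\le\frac\ell\pi .
\end{equation}
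Now write $\hat\varphi-I\varphi=(\hat\varphi-\hat\psi)+(\hat\psi-I\psi)+I(\psi-\varphi)$.
By Eqs.~(\ref{eq:psi}) and (\ref{eq:norms}) the three terms are at most $\ell\Omega/2\pi$, $2\ell\Omega/\pi$ and $\Omega/2$.
Their sum does not exceed $\ell\Omega$ because $\ell>4$, and \eq{eq:err1} follows.

The input (\ref{eq:seed}) is bounded in $y$ and locally H\"older continuous.
Equation~(\ref{eq:err1}) therefore implies that $\Phi_i\to\varphi_i$ uniformly on compact sets as $\Lambda_0\to\infty$.
Near a point with $t>t_1$ and $G_i>0$ the input has a Lipschitz derivative, even at $t=t_0$.
There $\Omega=O(\Lambda^{-2})$, and the second term in \eq{eq:Phi} is exponentially small.
Choosing $n=\Lambda_0^2$ in \eq{eq:amp}, we obtain at such points
\begin{equation}\label{eq:rate}
F_i-F_i^\text{KB}=O(\Lambda_0^{-2}\ln\Lambda_0).
\end{equation}

The electroproduction data of Ref.~\cite{KB} have $t\ge0.011\gevsq$.
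Take $t_1$ below this value, and suppose that the KB backgrounds are positive at the fitted points.
(If only the full SFs are non-negative there, the variant in Sec.~\ref{sec:discus} applies.)
The model cross sections $\sigma_k$ are linear in the SFs, and $\sqrt{\chi^2}$ is a Euclidean norm of the residuals.
With experimental errors $\Delta_k$, the triangle inequality gives
\begin{equation}\label{eq:chi}
\Big|\sqrt{\chi^2}-\sqrt{\chi^2_\text{KB}}\Big|\le
\Big[\sum_k\frac{(\sigma_k-\sigma_k^\text{KB})^2}{\Delta_k^2}\Big]^{1/2}=O(\Lambda_0^{-2}\ln\Lambda_0).
\end{equation}
The photoproduction points do not contribute to the sum.
This is property (iii), and it shows that the infimum of $\chi^2$ in the new model does not exceed the KB value.

The same argument applies to the fit with $t_0=1\gevsq$.
KB report that this scale minimizes $\chi^2$, and they rejected it because $F_L<0$ at high $W$, effectively for $x<0.01$.
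In the present model it is admissible.
If the backgrounds of that fit are positive at the data points, a causal and non-negative model with a lower $\chi^2$ than the published one therefore exists.
We cannot check this condition, since the parameters of that fit were not published.

We turn to the Bjorken limit.
Suppose that $\varphi$ extends analytically to a closed disk of radius $\delta\le1$ about $y$, where its modulus is at most $\bar\varphi$.
Then
\begin{equation}\label{eq:err2}
|\hat\varphi(y)-\varphi(y)|\le\big(\bar\varphi+N/\delta^2\big)\,e^{-\Lambda\delta^2/2},
\end{equation}
with $N$ given by \eq{eq:N}.
To see this, split $\int\ud v\,k_\Lambda(v)\varphi(y+v)$ at $|v|=\delta$.
The outer part is at most
\[
\frac{2N}{\pi\delta^2}\int_\delta^\infty\ud v\,v\,e^{-(\Lambda/2-1)v^2}\le\frac N{\delta^2}\,e^{-\Lambda\delta^2/2}.
\]
In the inner part we pass below $v=0$ and move the terms containing $e^{i\Lambda v}$ and $e^{-i\Lambda v}$ to the upper and lower semicircles, respectively.
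The first term crosses the pole and yields $\varphi(y)$.
On the upper semicircle, $v=\delta e^{i\vartheta}$,
\[
\big|e^{i\Lambda v-\Lambda v^2/2}\big|=\exp\big[-\Lambda\big(\delta^2/2+\delta\sin\vartheta-\delta^2\sin^2\vartheta\big)\big]\le e^{-\Lambda\delta^2/2},
\]
and the lower one is symmetric.
Each arc contributes at most $\bar\varphi\,e^{-\Lambda\delta^2/2}/2$, which gives \eq{eq:err2}.

Let $t\to\infty$ at fixed $0<x<1$.
We call the DIS input \emph{locally analytic} at $x$ if it is positive there and is analytic, nonzero and $O(\ln^r|t|)$ in a complex neighborhood of $x$ times a sector about the positive $t$ axis, for large $|t|$.
The neighborhood and the sector may be arbitrarily narrow.
In this case \eq{eq:err2} holds with a $t$-independent $\delta$ and with $\bar\varphi=O(t^{-e_i/2}\ln^{r/2}t)$.
The same estimate holds for $N$, because a shift of $y$ by $v$ changes the bound (\ref{eq:seedbound}) by at most a factor $Ce^{C|v|}$.
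The quantities $1-B_i$ and the second term of \eq{eq:Phi} decrease faster than any power of $t$.
Since $\Lambda=\kappa\ln t+O(1)$, the background terms of \eq{eq:full} satisfy
\begin{equation}\label{eq:bj}
F_i^\text{BG}-F_i^\text{DIS}=O\big(t^{-\kappa\delta^2/2}\ln^rt\big).
\end{equation}
Any $\kappa>0$ thus preserves the leading twist with all its logarithms, and $\kappa>2K/\delta^2$ preserves all terms through $1/Q^{2K}$.
This is property (iv).
The resonance tails add only $O(Q^{-10})$ at fixed $x$, because $\rho_R=O(s^{-3/2})$, $a_4\ge2.76$ and $n\ge3$.
At points where the input is not analytic, such as the knots of a spline, \eq{eq:err1} still applies.

\section{\label{sec:discus}Discussion}

A high resolution is paid for by large values at complex $t$, as \eq{eq:growth} indicates.
This cost cannot be substantially reduced by another construction.
Fix a value of $s$ at which $G_i(s,t_0)>0$ and $\partial_t^2F_i^\text{KB}$ jumps at $t_0$, as it generically does.
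Suppose that a function is analytic and bounded by $\mathcal M$ in a fixed small disk about $t_0$, and that it approximates $F_i^\text{KB}$ within $\epsilon$ on the real diameter.
On the middle half of the diameter its Taylor polynomial of degree $j=\lceil\log_2(\mathcal M/\epsilon)\rceil$ approximates $F_i^\text{KB}$ within $2\epsilon$.
Now $F_i^\text{KB}$ is a nonzero multiple of $(t-t_0)|t-t_0|$ plus a twice continuously differentiable function.
The best polynomial approximation of degree $j$ has an error of exact order $j^{-2}$ for the first term and $o(j^{-2})$ for the second, by the theorems of Bernstein and Jackson~\cite{Timan}.
For small $\epsilon$ it follows that
\begin{equation}\label{eq:opt}
\epsilon\ge\frac c{\ln^2(\mathcal M/\epsilon)},\qquad c>0 .
\end{equation}
Our model has $\ln\mathcal M=O(\Lambda_0)$ and $\epsilon=O(\Lambda_0^{-2}\ln\Lambda_0)$.
It attains \eq{eq:opt} up to the factor $\ln\Lambda_0$.

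The construction is not tied to the KB input.
Take any parametrization for which $F_T/t$ and $F_L/t^2$ are H\"older continuous on a closed rectangle in the region $s\ge\sth$, $t\ge0$.
Extend these two functions by their boundary values and use the square roots of their positive parts as $\varphi_i$, with $B_i=1$ and no separate resonance terms.
By Sec.~\ref{sec:bg} the result is causal and non-negative.
By \eq{eq:err1} it converges uniformly to the given fit wherever the latter is non-negative in the rectangle.
The accuracy of any such fit, including those of Refs.~\cite{CB,AO} on rectangles where they meet these conditions, can therefore be matched by a causal model.
It also follows that causality alone does not restrict finitely many spacelike measurements of finite precision.
A restriction requires a bound at complex or timelike $t$.

The Georgi-Politzer target mass correction~\cite{GP} does not vanish at threshold, and this is visible in the CLAS12 comparison of Ref.~\cite{AO}.
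Earlier remedies modify the correction or truncate its expansion~\cite{SS,Steffens}.
Equation~(\ref{eq:bj}) shows that it can be kept to any finite order at fixed $x<1$ in a model that is causal and positive and has the exact pion threshold.
The Bloom-Gilman integrals over $\sth\le s\le4\gevsq$ converge to those of Ref.~\cite{KB} wherever its background is non-negative and $t\ge t_1$.
The approximate duality found there is thus retained.

The results have three limitations.
First, we have not determined which values of $\Lambda_0$, $\kappa$, $n$ and $t_1$ the data prefer.
Equation~(\ref{eq:chi}) is asymptotic in $\Lambda_0$.
In view of Eqs.~(\ref{eq:power}) and (\ref{eq:opt}), a refit at moderate resolution would be preferable to a close imitation of the kink at $t_0$.
Second, $\alpha_L(0)$ is finite but depends on $t_1$, so it is not a prediction.
Information from chiral perturbation theory or pion production data can be included by replacing $\varphi_L(s,0)$ in \eq{eq:Phi} with any real continuous function that is $O(s^{\lambda/2})$, which leaves (i)--(iv) intact.
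Third, the continuation to timelike momenta serves to establish causality and is not a model of timelike processes.
In particular, \eq{eq:T} does not determine the physical subtraction function of the Compton amplitude.

\section{\label{sec:sum}Summary}

We have shown that the piecewise background of the Kulagin-Barinov model is incompatible with microcausality and with a finite hadronic tensor at the photon point.
We have replaced it by squares of amplitudes that are analytic in $Q^2$ at fixed $W$, each given by a one-dimensional integral over the same input.

The resulting model is causal, conserved and non-negative for every matching scale.
It has the exact pion threshold, the required $Q^4$ behavior of $F_L$, and generalized polarizabilities that are analytic at $Q^2=0$.
It retains the description of the data to any chosen accuracy, \eq{eq:chi}, at a nearly optimal rate, \eq{eq:opt}.
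Its background reproduces a locally analytic DIS input to any prescribed twist, \eq{eq:bj}.
A global fit within this model, starting from $Q_0^2=1\gevsq$ and including the CLAS12 data, remains to be done.

\end{document}
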